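\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Uniformization and Ricci flow on noncompact surfaces]
{Uniformization and Ricci flow with surgery for discrete conformal structures on noncompact surfaces}
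\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glickenstein's discrete conformal structures with disjoint vertex circles include inversive distance circle packings, vertex scalings and their mixtures. We study them on surfaces of arbitrary topological type, with no bounds on degrees, angles or curvatures. We prove that a complete structure on the plane is uniformized by exactly one of the hyperbolic and the Euclidean plane, uniquely in the hyperbolic case. Apart from seven exceptional topological types, every complete structure on a surface contains a unique complete hyperbolic metric. We then construct the combinatorial Ricci flow with surgery on these surfaces. For every initial conformal factor that is bounded below, the flow has a unique solution for all time, and it converges to the complete hyperbolic metric whenever this metric exists. With Hamilton's scaling of the speed, there is a solution converging to this metric from every initial conformal factor. The main tool is a formula for the cone angle as an integral over a Voronoi cell, which requires no triangulation.
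\end{abstract}

\maketitle

\section{Introduction}

A discrete conformal structure is a rule by which a function on the vertices of a triangulated surface determines the lengths of the edges. Glickenstein \cite{G} and Glickenstein--Thomas \cite{GT} found a family of such rules which contains Thurston's circle packings, the inversive distance circle packings of Bowers--Stephenson \cite{BS}, Luo's vertex scalings \cite{L}, and mixtures of them. The two basic questions are whether a structure contains a complete metric of constant curvature, and whether the combinatorial Ricci flow of Chow--Luo \cite{CL} finds this metric.

On a closed surface with a fixed triangulation, Xu \cite{X} proved that an extension of the flow converges if the desired metric exists. He conjectured that surgery by edge flipping under the weighted Delaunay condition removes this assumption. For vertex scalings, uniformization and convergence with surgery are due to Gu--Luo--Sun--Wu \cite{GLSW} and Gu--Guo--Luo--Sun--Wu \cite{GGLSW}. Bobenko--Lutz \cite{BL,BL2} extended the theory to all structures with disjoint vertex circles; see also \cite{XZ}.

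Less is known on noncompact surfaces. He--Schramm \cite{HS1,HS2} and He \cite{H} proved uniformization theorems for Thurston's packings, which need no flips. For vertex scalings, Luo--Luo--Rao--Zhao \cite{LLRZ} recently obtained one from the existence theorem of Luo--Wu \cite{LW} and rigidity theorems such as \cite{LLR,Z}. That work concerns convex hulls of sets at infinity, and does not cover inversive distance packings or mixed structures. The lack of a uniformization theorem for general structures is pointed out in \cite{LLLR}.

Flows on noncompact surfaces have been studied on fixed triangulations. Ge--Hua--Zhou \cite{GHZ} treated Thurston's packings, with uniqueness and convergence under additional hypotheses. For vertex scalings, Ji \cite{J} and Bian--Xu \cite{BX} proved short time existence for bounded degree and uniformly nondegenerate triangles, and long time existence of an extended flow. To our knowledge, no flow with surgery has been constructed on a noncompact surface. Infinitely many flips may be needed in every time interval, and a Delaunay triangulation need not exist. In this paper, we construct this flow for all complete structures with disjoint vertex circles, together with the uniformization to which it converges.

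Let $M$ be a connected surface without boundary, other than the sphere and the projective plane. Let $\TT$ be a locally finite triangulation of $M$ with vertex set $V$ and edge set $E$. Loops and multiple edges are allowed. Let $\ve:V\to\{0,1\}$ and $\eta:E\to\R$ be weights. In the hyperbolic background geometry, a function $f:V\to\R$ determines edge lengths by
\begin{equation}\label{length}
\cosh l_{ij}=C_iC_j+\eta_{ij}e^{f_i+f_j},\qquad C_i=\sqrt{1+\ve_ie^{2f_i}}.
\end{equation}
The Euclidean rule is $l_{ij}^2=\ve_ie^{2f_i}+\ve_je^{2f_j}+2\eta_{ij}e^{f_i+f_j}$. Put
\[
a_v=e^{f_v}/C_v,\qquad
u_v=\begin{cases}\log a_v,&\ve_v=0,\\ -\arcosh(1/a_v),&\ve_v=1.\end{cases}
\]
This $u$ is the variable of \cite{X}. Each of $f,a,u$ determines the others and is called a conformal factor. A vertex with $\ve_v=1$ carries a circle whose radius has hyperbolic tangent $a_v$. A vertex with $\ve_v=0$ carries a point. We always assume that adjacent circles are disjoint, that is,
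\begin{equation}\label{disjoint}
\eta_{ij}>\ve_i\ve_j\qquad\text{for all }\{ij\}\in E.
\end{equation}

The discrete conformal class is encoded by a hyperbolic surface, as in \cite{BPS,BL}. For a face $\{ijk\}$, condition \eqref{disjoint} gives a basis of the Minkowski space $\R^{2,1}$ with $\ip{X_i}{X_i}=\ve_i$ and $\ip{X_i}{X_j}=-\eta_{ij}$. It spans a hyperbolic triangle with ideal and hyperideal vertices. Truncate the hyperideal vertices along their polar lines, and glue the triangles by matching the vectors $X_i$. The result is a hyperbolic surface $\Sigma$ with a cusp for each $\ve_v=0$ and a closed boundary geodesic for each $\ve_v=1$. We regard $\Sigma$ as $M$ minus points and open disks. Attaching funnels to its boundary gives a surface $\Sigma^+$. At a flip under the weighted Delaunay condition, the four vectors involved lie in one copy of $\R^{2,1}$, so surgery does not change $\Sigma$.

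We call $(M,\TT,\ve,\eta)$ a \emph{complete structure} if \eqref{disjoint} holds and $\Sigma$ is complete. Completeness is automatic if $M$ is closed, or if some $f$ gives a complete Euclidean or hyperbolic polyhedral metric (Remark \ref{complete}). When $\ve_v=0$, a constant added to $f_v$ can be absorbed in $\eta$. We fix this constant by requiring that the horocycle $\ip{\cdot}{X_v}=-1$ have length $2\pi$.

By a \emph{disk} in $\partial\HH^3=\C\cup\{\infty\}$ we mean a closed round disk or a point. It has the form $\{\ip{\cdot}{X}\ge0\}$ for a unit spacelike or future null vector $X\in\R^{3,1}$. As usual, the boundary of a two-dimensional convex set in $\HH^3$ means its double.

\begin{definition}\label{realization}
Suppose $M$ is the plane, and $\Omega$ is the unit disk $\D$ or $\C$. Let $P=\{D_v\}_{v\in V}$ be a locally finite family of disjoint disks in $\Omega$, with vectors $X_v$, such that $D_v$ is a point exactly when $\ve_v=0$. Let $D_\infty$ be the complement of $\Omega$, with vector $N$. Let $\CC(P)$ be the intersection of $\HH^3$ with the convex cone generated by the $X_v$, by $N$ and by the points of $D_\infty$. We call $P$ a \emph{realization} of the structure in $\Omega$ if there is an isometry $\Phi:\Sigma^+\to\partial\CC(P)$ taking each end $v$ to the end at $X_v$.
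\end{definition}

If $P$ has a weighted Delaunay triangulation with compact face circles, then $\partial\CC(P)$ is the surface $\Sigma^+$ of that triangulation. So Definition \ref{realization} extends the discrete conformal equivalence of \cite{BL,BL2}. For $\ve\equiv0$ it is the one used in \cite{LLRZ}.

\begin{theorem}\label{main1}
Suppose $(M,\TT,\ve,\eta)$ is a complete structure.
\begin{description}
\item[(a)] Its universal cover has a realization in exactly one of $\D$ and $\C$. We say that the structure has hyperbolic or parabolic type accordingly.
\item[(b)] In the hyperbolic case, the realization is unique up to isometries of $\D$. It descends to a complete hyperbolic metric on $M$ without cone points.
\item[(c)] The type is hyperbolic unless $M$ is the plane, the annulus, the M\"obius band, the torus or the Klein bottle.
\end{description}
\end{theorem}

We write $u^*$ and $a^*$ for the conformal factor of the metric in (b).

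\begin{remark}
For closed $M$, Theorem \ref{main1} is known from \cite{BL,BL2}, and for $\ve\equiv0$ from \cite{LW,Z,LLRZ}. It is new for inversive distance circle packings and mixed structures on noncompact surfaces. We do not prove uniqueness in the parabolic case; see Section \ref{open}.
\end{remark}

In Section \ref{curvature} we define a curvature $K_v(u)$ for every conformal factor $u$, using only $\Sigma$. It is the usual angle deficit whenever $u$ has a weighted Delaunay triangulation with compact face circles (Proposition \ref{consistent}). Hence the following definition extends the flow with surgery of \cite{X}.

\begin{definition}
The \emph{combinatorial Ricci flow with surgery} is
\begin{equation}\label{CRF}
\frac{du_v}{dt}=-K_v(u),\qquad v\in V.
\end{equation}
A solution, here and below, is a family of locally absolutely continuous functions which satisfy the equation almost everywhere. No condition is imposed at infinity.
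\end{definition}

\begin{theorem}\label{main2}
Suppose $(M,\TT,\ve,\eta)$ is a complete structure and $\inf_vu_v(0)>-\infty$.
\begin{description}
\item[(a)] The flow \eqref{CRF} has a unique solution for $t\in[0,\infty)$. Each $u(t)$ defines a hyperbolic cone metric on $M$ with curvature $K(u(t))$.
\item[(b)] If the type is hyperbolic, then $u_v(t)\to u_v^*$ for every $v$ as $t\to\infty$. If the type is parabolic, then $u_v(t)\to-\infty$ for every $v$.
\end{description}
\end{theorem}

The initial value $f\equiv0$ is always allowed. So the flow decides the type of every complete structure and finds its hyperbolic metric. The lower bound cannot simply be dropped (Remark \ref{stationary}). It becomes unnecessary if, as in Hamilton's flow, curvature is the rate of change of area:
\begin{equation}\label{HRF}
\frac{d}{dt}a_v^2=-K_v(u),\qquad v\in V.
\end{equation}
Flows with such a scaling were introduced for finite circle packings by Ge--Xu \cite{GX}.

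\begin{theorem}\label{main3}
Suppose $(M,\TT,\ve,\eta)$ is a complete structure of hyperbolic type, and $u(0)$ is an arbitrary conformal factor.
\begin{description}
\item[(a)] The flow \eqref{HRF} has a largest solution for $t\in[0,\infty)$. It defines a hyperbolic cone metric for each $t>0$, and
\[
a_v(t)^2\ge(1-e^{-\pi t})\,(a_v^*)^2\qquad\text{for all }v.
\]
\item[(b)] For this solution, $u_v(t)\to u_v^*$ for every $v$.
\item[(c)] If $a(0)\le\mu_0a^*$ for a constant $\mu_0\geq1$, then $\sup_v|a_v(t)^2/(a_v^*)^2-1|\le Ae^{-\pi t}$, where $A$ depends only on $\mu_0$.
\end{description}
\end{theorem}

\begin{remark}
Theorems \ref{main2} and \ref{main3} are new also for vertex scalings. Theorem \ref{main3} is a discrete counterpart of the existence and convergence theorem of Giesen--Topping \cite{GiT}, and the bound in (a) corresponds to their instantaneous completeness. On a closed surface the hypothesis of (c) always holds, and the exponent does not depend on the triangulation.
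\end{remark}

Section \ref{curvature} defines the curvature through Voronoi cells of $\Sigma$. Section \ref{barriers} derives a maximum principle from a realization and proves rigidity. Section \ref{existence} constructs realizations and completes the proof of Theorem \ref{main1}. Section \ref{flows} treats the flows, and Section \ref{open} lists what remains open.

\section{Combinatorial curvature without triangulations}\label{curvature}

Let $X$ be the vector of a disk, with $\ip XX=\ve$, and put $\tau=-\ip{\cdot}{X}$. Let $\Pi$ be the horosphere $\{\tau=1\}$ if $\ve=0$, and the plane $\{\tau=0\}$ if $\ve=1$. Let $Y$ be a point of $\HH^3$ with $\tau>0$, or the vector of a disk disjoint from that of $X$. The span of $X$ and $Y$ cuts out a geodesic, which meets $\Pi$ orthogonally at a point $\hat Y$, the \emph{foot} of $Y$. With $\eta=-\ip XY$, define
\[
\begin{array}{c|ccccc}
&\sn x&\tn x&\Lambda(x)&\lambda(x)&c_Y(x)\\ \hline
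\ve=0&x&x&x^2/2&x/2&\rule{0pt}{22pt}\dfrac x\eta+\dfrac{\ip YY}{2\eta^2}\\[10pt]
\ve=1&\sinh x&\tanh x&\log\cosh x&-\frac12\log(1-x)&\log\dfrac{\eta+x}{\sqrt{\eta^2-\ip YY}}
\end{array}
\]
The functions $\lambda$ and $c_Y$ are increasing, and $\Lambda$ is even and convex. For two such vectors $Y,Z$,
\begin{equation}\label{feet}
\Lambda\big(d_\Pi(\hat Y,\hat Z)\big)=c_Y\!\left(\frac{\ip YZ}{\ip XZ}\right)+\lambda\!\left(\frac{\ip ZZ}{\ip XZ^2}\right).
\end{equation}
For $\ve=0$ this holds because $d_\Pi(\hat Y,\hat Z)$ is the Minkowski norm of $Y/\ip XY-Z/\ip XZ$. For $\ve=1$, substitute $Y=-\eta X+\sqrt{\eta^2-\ip YY}\,\hat Y$ and the same expression for $Z$. All of this applies in $\R^{2,1}$ as well.

A right triangle in $\Pi$ with legs $h,x$, hypotenuse $b$ and angle $\alpha$ opposite to $x$ satisfies $\sn x=\sn b\sin\alpha$ and
\begin{equation}\label{right}
\Lambda(h)+\Lambda(x)=\Lambda(b),\qquad \tn h=\tn b\cos\alpha,\qquad dx=\sn h\,d\alpha\ \text{ for fixed }b.
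\end{equation}
These formulas remain valid for signed $h$ and $x$.

Now fix a complete structure. The universal cover $\widetilde\Sigma$ of $\Sigma$ is a convex subset of $\HH^2$. The lifts of the vertices are vectors in $\R^{2,1}$, and $\widetilde\Sigma$ is the set where all their functions $\tau$ are nonnegative. Fix $v\in V$ and a lift $X$, and use the table with $\ve=\ve_v$. Let $s$ be the arclength coordinate of the foot on $\Pi$. The hyperbolic metric is
\begin{equation}\label{metric}
\frac{d\tau^2}{\tau^2+\ve_v}+(\tau^2+\ve_v)\,ds^2 .
\end{equation}
The stabilizer of $X$ translates $s$ by multiples of a number $\ell_v$, and $\ell_v=2\pi$ if $\ve_v=0$.

An \emph{arc} at $v$ is the geodesic $e$ from $X$ to another lift $X_e$ of some vertex $j(e)$. Write $\tau_e=-\ip{\cdot}{X_e}$ and $c_e=c_{X_e}$, and let $t_e$ be the coordinate of $\hat X_e$. At the point $(s,\tau)$, formula \eqref{feet} gives
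\begin{equation}\label{ratio}
c_e(\tau_e/\tau)=\Lambda(s-t_e)-\lambda(-\tau^{-2}).
\end{equation}
The weighted Voronoi cell of $X$, as in \cite{BE,BL}, is the set where $a_v\tau\le a_{j(e)}\tau_e$ for all $e$. By \eqref{ratio} it is $\{\tau\le T_v(s)\}$, where $T_v(s)\in[0,\infty]$ is defined by
\begin{equation}\label{Q}
-\lambda(-T_v(s)^{-2})=Q_v(s):=\sup_e\big[c_e(a_v/a_{j(e)})-\Lambda(s-t_e)\big]_+ .
\end{equation}
Let $W_v$ be its quotient by the stabilizer of $X$. By periodicity, only arcs with $|s-t_e|\le\ell_v/2$ matter in \eqref{Q}.

\begin{definition}\label{defK}
Define $H_v>0$ by $\Lambda(H_v)=\lambda(a_v^2)+Q_v$, or equivalently
\begin{equation}\label{H}
\sn^2H_v=\frac{a_v^2+T_v^{-2}}{1-\ve_va_v^2}.
\end{equation}
The \emph{cone angle} and the \emph{combinatorial curvature} of $u$ at $v$ are
\[
\theta_v=\int_0^{\ell_v}\frac{ds}{\sn H_v(s)}=\frac1{C_v}\int_{W_v}\frac{dA}{(1+a_v^2\tau^2)^{3/2}},\qquad K_v=2\pi-\theta_v .
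\]
\end{definition}

The two integrals agree because $dA=d\tau\,ds$. The definition also makes sense if $a_j=\infty$ for some vertices $j\neq v$.

\begin{lemma}\label{basic}
The cone angle has the following properties.
\begin{description}
\item[(a)] $0\le\theta_v\le\ell_ve^{-f_v}$, and $\theta_v$ is nondecreasing in the variables $a_j$ with $j\ne v$.
\item[(b)] $\theta_v$ is locally Lipschitz in any finite set of variables. If $a^n$ decreases pointwise to a conformal factor $a$, then $\theta_v(a^n)\to\theta_v(a)$.
\item[(c)] If $u'_j-u_j\le b$ for all $j$, and $w=u_v'-u_v\ge0$, then
\[
\theta_v(u')\le e^{k(b-w)}\theta_v(u),\qquad k=1+\pi^2/a_v^2 .
\]
\end{description}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{Q} and \eqref{H}.

Suppose $a_v/a_j\le e^\delta a'_v/a'_j$ for all $j$, where $\delta\ge0$. For $x\geq0$ we have $c_e(e^\delta x)\le c_e(x)+\delta$ if $\ve_v=1$, and $c_e(e^\delta x)\le e^\delta c_e(x)$ if $\ve_v=0$. In the second case only arcs with $|s-t_e|\le\pi$ matter. Hence
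\begin{equation}\label{Qbound}
Q_v\le Q_v'+\delta\quad(\ve_v=1),\qquad 2Q_v+\pi^2\le e^\delta(2Q_v'+\pi^2)\quad(\ve_v=0).
\end{equation}
This gives the Lipschitz property. If $a^n\downarrow a$, then \eqref{Qbound} with $e^\delta=a_v^n/a_v$ gives $\limsup Q_v^n\le Q_v$. Also $\liminf Q_v^n\ge Q_v$, since each term in \eqref{Q} converges. Dominated convergence proves (b).

For (c), note that $0<d\log a/du\le1\le df/du$. So \eqref{Qbound} holds with $\delta=b-\log(a'_v/a_v)$. If $\ve_v=1$, then $\lambda(a_v^2)+\log a_v=f_v$, and we get $\log\cosh H_v-\log\cosh H'_v\le b-w$. If $\ve_v=0$, we get $\log(H_v^2+\pi^2)-\log(H_v'^2+\pi^2)\le b-w$. Both $H_v$ and $H'_v$ lie in the range $\tn H\ge a_v$. In this range, the derivative of $\log\sn H$ with respect to $\log\cosh H$, respectively $\log(H^2+\pi^2)$, is at most $k$. Thus $\sn H_v\le e^{k(b-w)}\sn H_v'$.
\end{proof}

Call $u$ \emph{admissible} if, for each compact subset of $\widetilde\Sigma$ and each constant, only finitely many of the functions $a_{j(e)}\tau_e$ fall below that constant on that subset. The lifts of the boundary geodesics form a locally finite family. So do the lifts of the cusp neighborhoods bounded by horocycles of length one, since they are disjoint. Hence $u$ is admissible if $\inf u>-\infty$.

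\begin{proposition}\label{cone}
An admissible conformal factor $u$ determines a hyperbolic cone metric $g_u$ on $M$. It is smooth outside $V$ and has cone angle $\theta_v(u)$ at $v$.
\end{proposition}

\begin{proof}
The Voronoi cells form a locally finite tiling of $\widetilde\Sigma$ by convex polygons. At an interior point of $\widetilde\Sigma$, admissibility gives $a_v/a_{j(e)}\le e^\delta\tau_e/\tau$ for some $\delta$ and all $e$. By \eqref{ratio} and periodicity, the numbers $c_e(a_v/a_{j(e)})$ are bounded. So $Q_v$ is finite and continuous.

Put $\vartheta(s)=\int_0^s ds/\sn H_v$. Map $W_v$ into the hyperbolic cone of angle $\theta_v$, with polar coordinates $(\vartheta,\rho)$, by
\begin{equation}\label{cellmap}
(s,\tau)\mapsto(\vartheta(s),\rho),\qquad\cosh\rho=C_v\sqrt{1+a_v^2\tau^2}.
\end{equation}
This map is an embedding. Let $W'_v$ be its image, with the vertex disk or point filled in.

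On the side of $W_v$ belonging to an arc $e$, the sum $\Lambda(H_v)+\Lambda(s-t_e)$ is a constant $\Lambda(b)$. By \eqref{right}, $\tn H_v=\tn b\cos(\vartheta-\vartheta_e)$ for a constant $\vartheta_e$. By \eqref{H} and \eqref{cellmap}, $\tanh\rho=a_v/\tn H_v$ on this side. So $\tanh\rho\cos(\vartheta-\vartheta_e)$ is constant, and the image of the side lies on a geodesic.

Write $\varphi=a_v\tau=a_{j(e)}\tau_e$ on the bisector containing this side, and let $\varphi_0$ be its minimum there. Arclength on the image geodesic, measured from its point nearest to the apex, is
\[
\pm\arcosh\sqrt{(1+\varphi^2)/(1+\varphi_0^2)}.
\]
This is the same for the two adjacent cells. So the polygons $W_v'$ glue isometrically, in the same way as the $W_v$, to a surface homeomorphic to $M$.

Finally, $\sinh\rho=e^{f_v}\sqrt{\tau^2+\ve_v}$. Clairaut's relation, in \eqref{metric} and in the cone, shows that a side and its image meet the radial lines at equal angles. Hence the angles at each Voronoi vertex still add up to $2\pi$.
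\end{proof}

\section{A maximum principle and rigidity}\label{barriers}

Passing to the universal cover of $M$ changes neither $\widetilde\Sigma$ nor the cone angles. Whenever a realization is mentioned in this section, $M$ is the plane. We begin with a lemma on convex curves.

\begin{lemma}\label{curve}
Suppose $L$ is a compact convex set of perimeter $\ell>0$ in the Euclidean or hyperbolic plane, and $p$ is a point. Let $\Gamma:\R\to\partial L$ be the periodic arclength parametrization, a segment being traversed twice. Define $G\ge0$ by
\[
\Lambda(G(s))=\sup_t\big[\Lambda(d(p,\Gamma(t)))-\Lambda(s-t)\big]_+,
\]
where $t$ runs over the parameters of the extreme points of $L$.
\begin{description}
\item[(a)] $\int_0^\ell ds/\sn G(s)\le2\pi$.
\item[(b)] If $p$ is interior to $L$, then equality holds, $G\ge d(p,\partial L)$, and the supremum may be taken over all $t\in\R$.
\end{description}
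\end{lemma}

\begin{proof}
For a direction $\alpha$ at $p$, consider the geodesic through $p$ in this direction. Exactly one supporting line of $L$ is orthogonal to it and has it as outer normal. Let $h(\alpha)$ be the signed distance of this line from $p$. Let $\Gamma(t(\alpha))$ be an extreme point on the line, with $t(\alpha)$ nondecreasing and $t(\alpha+2\pi)=t(\alpha)+\ell$. Let $s(\alpha)-t(\alpha)$ be the signed distance along the line from $\Gamma(t(\alpha))$ to the foot of $p$. Then $s$ is continuous, $s(\alpha+2\pi)=s(\alpha)+\ell$, and
\[
s'(\alpha)=\sn h(\alpha),\qquad \Lambda(h(\alpha))+\Lambda(s(\alpha)-t(\alpha))=\Lambda\big(d(p,\Gamma(t(\alpha)))\big).
\]
For polygons this is \eqref{right}, and in general it follows by approximation with inscribed polygons. Thus $G(s(\alpha))\ge|h(\alpha)|$. The map $s$ is onto and its critical values have measure zero, so a change of variables gives (a).

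If $p$ is interior, then $h\ge d(p,\partial L)$ and $s$ is increasing. Fix $t$, and let $L$ be a polygon. Where $t(\alpha)$ is constant, the derivative of $\Lambda(h(\alpha))+\Lambda(s(\alpha)-t)$ is
\[
s'(\alpha)\big[\Lambda'(s(\alpha)-t)-\Lambda'(s(\alpha)-t(\alpha))\big],
\]
which has the sign of $t(\alpha)-t$. So the minimum is attained at a line supporting $L$ at $\Gamma(t)$, and
\[
\Lambda(h(\alpha))+\Lambda(s(\alpha)-t)\ge\Lambda(d(p,\Gamma(t)))\qquad\text{for all }\alpha,t.
\]
This passes to general $L$ by approximation. Hence $G(s(\alpha))=h(\alpha)$, and (b) follows.
\end{proof}

A \emph{hyperideal polyhedron} is the intersection of $\HH^3$ with the cone generated by the vectors of finitely many disjoint disks, at least three. Let $\CC$ be such a polyhedron or a set $\CC(P)$, and take $X=X_v$. The \emph{link} $L_v\subset\Pi$ is the convex hull of the feet of the other generators. These feet form a compact set. The \emph{prism} over $L_v$ is the union of the geodesics orthogonal to $\Pi$ through $L_v$. It contains $\CC$.

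\begin{lemma}\label{prism}
Suppose $L_v$ has perimeter $\ell$. Then the other disks project into the ball of radius $\ell$ about any point of $L_v$. There is $\delta>0$, depending only on $\ell$, such that $\CC$ coincides with the prism in $\{\tau<\delta\}$.
\end{lemma}

\begin{proof}
The other disks project to disjoint disks in $\Pi$ with centers in $L_v$, and there are at least two of them. So their radii are at most $\operatorname{diam}L_v\le\ell/2$. Take the ball of radius $2\ell$ about a point of $L_v$, and let $m$ be the vector of the complement of the disk projecting to it. Then $\ip mX>0$, while $\ip mY<0$ for the other generators $Y$. Also $\ip mx>0$ on $\{\tau<\delta\}$ for some $\delta=\delta(\ell)$. A point of the prism has the form $x=Y+\mu X$, with $Y$ in the cone of the other generators. If $\tau(x)<\delta$, then $\mu>0$, so $x\in\CC$.
\end{proof}

The side of the prism has the metric \eqref{metric}, with $s$ the arclength on $\partial L_v$. We scale null vectors $X_v$ so that $L_v$ has perimeter $2\pi$. Then the isometry $\Phi$ of a realization preserves the coordinates $(s,\tau)$ near each vertex, and $L_v$ has perimeter $\ell_v$.

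Let $P$ be a realization in $\Omega=\{|z|<R_\Omega\}$, where $R_\Omega\in\{1,\infty\}$. Normalize it so that $0$ lies in no $D_j$. In the upper half-space model,
\begin{equation}\label{uhs}
-\ip{(z,h)}{X_j}=\frac{|z-z_j|^2+h^2-\ve_jr_j^2}{2r_jh}.
\end{equation}
Here $z_j$ is the Euclidean center of $D_j$, and $r_j>0$ is its radius if $\ve_j=1$ and a scale factor if $\ve_j=0$. Let $B_R$ be the vector of the disk $\{|z|\ge R\}$, and put
\begin{equation}\label{kappa}
\kappa_j^R=-\ip{X_j}{B_R}=\frac{R^2-q_j}{2Rr_j},\qquad q_j=|z_j|^2-\ve_jr_j^2>0.
\end{equation}
The number $\kappa_j^R$ increases with $R$, and it exceeds $\ve_j$ exactly when $D_j\subset\{|z|<R\}$. By local finiteness, $q_j\to R_\Omega^2$ as $j\to\infty$, that is, as $j$ leaves every finite set. Consequently:
\begin{itemize}
\item if $R<R_\Omega$, only finitely many $\kappa_j^R$ are positive;
\item if $R>R_\Omega=1$, then $\kappa_j^R/\kappa_j^1\to\infty$ as $j\to\infty$.
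\end{itemize}

The following maximum principle is used for both rigidity and convergence.

\begin{proposition}\label{max}
Suppose $P$ is a realization, $a$ is a conformal factor, $v\in V$ and $0<R<\infty$. Put $\mu=a_v\kappa_v^R$, and let $\delta=a_v^2(1-\mu^{-2})$.
\begin{description}
\item[(a)] If $R\le R_\Omega$, $\mu\ge1$ and $a_j\kappa_j^R\le\mu$ for all $j$, then $\theta_v(a)\le2\pi/\sqrt{1+\delta}$.
\item[(b)] If $R\ge R_\Omega$, $\mu\le1$ and $a_j\kappa_j^R\ge\mu$ for all $j$, then $\theta_v(a)\ge2\pi/\sqrt{1+\delta}$. Here $a_j=\infty$ is allowed for $j\ne v$.
\end{description}
\end{proposition}

\begin{proof}
Write $B=B_R$, $\kappa=\kappa^R$ and $x=\kappa_v^{-2}$, so that $\delta=a_v^2-x$. In both cases $\kappa_v>\ve_v$, so $B$ has a foot $p\in\Pi$. Let $\Gamma$ and $G$ be given by Lemma \ref{curve} for $L_v$ and $p$. By \eqref{feet},
\begin{equation}\label{dist}
\Lambda(d(p,\hat Y))=\lambda(x)+c_Y(-\ip YB/\kappa_v).
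\end{equation}
Define $\bar H>0$ by $\Lambda(\bar H)=\lambda(x)+Q_v$. We claim that $\bar H\ge G$ in case (a), and $\bar H\le G$ in case (b).

\emph{Case (a).} An extreme point $\Gamma(t)$ of $L_v$ is the foot of a point $Y$ of $D_\infty$ or of some $X_j$. In the first case $\ip YB\ge0$, so \eqref{dist} gives $\Lambda(d(p,\Gamma(t)))\le\lambda(x)$. In the second case, the segment from $X_v$ to $X_j$ lies in $\CC(P)$ and on the side of the prism. It therefore lies in $\partial\CC(P)$, and is an arc $e$ with $t_e=t$ and $c_e=c_{X_j}$. Since $\kappa_j/\kappa_v\le a_v/a_j$, we get $\Lambda(d(p,\Gamma(t)))\le\lambda(x)+c_e(a_v/a_j)$. By \eqref{Q}, $\bar H\ge G$.

\emph{Case (b).} Now $\Omega=\D$, and $\CC(P)$ contains the half-space over $\{|z|\geq R\}$. So $\ip nB<0$ for the outer normal $n$ of every supporting plane. We first show, following the idea of Liberman's lemma \cite{A}, that $\psi=-\ip\gamma B$ satisfies
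\begin{equation}\label{concave}
\ddot\psi\le\psi
\end{equation}
as a distribution along each unit speed geodesic $\gamma$ of $\partial\CC(P)$. Let $\chi\ge0$ be smooth with small support. For small $\epsilon>0$, the curve $\gamma-\epsilon\chi B$, rescaled to lie in $\HH^3$, avoids the interior of $\CC(P)$. The nearest point projection does not increase length, so this curve is at least as long as $\gamma$. The variation field is $-\chi(B-\psi\gamma)$, and the first variation of length is $\int(\dot\chi\dot\psi+\chi\psi)$. It is nonnegative, which proves \eqref{concave}.

Let $e$ be any arc at $v$, let $j=j(e)$, and let $\gamma$ be the image of $e$ in $\partial\CC(P)$. By Lemma \ref{prism}, $\gamma$ is straight near both ends. Near the far end, $X_j=\tau_e\gamma+\sqrt{\tau_e^2+\ve_j}\,\dot\gamma$. Let $\bar\gamma$ be the geodesic of $\HH^3$ extending the initial part of $\gamma$, and define $\bar X$ by the same formula with $\bar\gamma$ in place of $\gamma$. Then $\bar X$ has foot $\Gamma(t_e)$, and $c_{\bar X}=c_e$. The function $g=-\ip{\gamma-\bar\gamma}{B}$ vanishes initially and satisfies $\ddot g\le g$. So $g\le0$ and $\dot g\le0$, whence $\kappa_j\le-\ip{\bar X}B$. Together with $a_v/a_j\le\kappa_j/\kappa_v$ and \eqref{dist}, this gives
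\[
\lambda(x)+c_e(a_v/a_j)\le\Lambda(d(p,\Gamma(t_e))).
\]
By \eqref{dist}, the disk $\{|z|\ge R\}\subset D_\infty$ projects onto the ball about $p$ of radius $h_0$, where $\Lambda(h_0)=\lambda(x)$. This ball lies in $L_v$. Lemma \ref{curve}(b) now gives $\bar H\le G$, and the claim is proved.

By Lemma \ref{curve}, $\int_0^{\ell_v}ds/\sn\bar H$ is at most $2\pi$ in case (a) and at least $2\pi$ in case (b). If $\ve_v=1$, then
\[
\frac{\sinh^2H_v}{\sinh^2\bar H}=\frac{a_v^2+T_v^{-2}}{x+T_v^{-2}}\Big(1+\frac{\delta}{1-a_v^2}\Big).
\]
This is at least $1+\delta$ for $\delta\ge0$ and at most $1+\delta$ for $\delta\le0$, which proves both assertions. If $\ve_v=0$, then $1/H_v=\phi(1/\bar H)$, where $\phi(y)=y/\sqrt{1+\delta y^2}$. On $[0,x^{-1/2}]$ and on $[0,\infty)$ respectively, $\phi$ is increasing and convex for $\delta\le0$, and increasing and concave for $\delta\ge0$. Since $\ell_v=2\pi$, both assertions follow from Jensen's inequality.
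\end{proof}

We can now prove rigidity. The comparison with a slightly smaller disk is the device used by He \cite{H} for circle patterns.

\begin{theorem}\label{rigid}
Suppose $P$ is a realization in $\D$, and put $a^*=1/\kappa^1$.
\begin{description}
\item[(a)] $K(u^*)=0$, $a^*\le1$, and $u^*$ is admissible. There is an isometry $(M,g_{u^*})\to\D$ taking the vertex disks to $P$.
\item[(b)] There is no realization in $\C$. Every realization in $\D$ has the conformal factor $u^*$ and is congruent to $P$.
\end{description}
\end{theorem}

\begin{proof}
(a) Both parts of Proposition \ref{max} apply with $R=\mu=1$. So $\theta_v=2\pi$, and the proof shows that $H_v=G$. For $\ve_v=0$, Lemma \ref{basic}(a) gives $a_v^*\le1$, and for $\ve_v=1$ this always holds. Since $\Phi$ is $1$-Lipschitz into $\HH^3$, we have $a_j^*\tau_e\ge-a_j^*\ip{\Phi}{X_j}$ for $j=j(e)$. By \eqref{uhs} and \eqref{kappa}, the right side tends to $\infty$ locally uniformly as $j\to\infty$. So $u^*$ is admissible.

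Identify $\D$ with the plane $N^\perp$. For a point $y$ of this plane, put $w_v(y)=-a_v^*\ip y{X_v}$. Then $w_v=\cosh\rho/C_v$, where $\rho$ is the distance to the center of $D_v$. The power cells $\{w_v=\min_jw_j\}$ form a locally finite tiling, and the cell of $v$ contains $D_v$. For $y\notin D_v$, let $n=y-w_v(y)N$. This is a multiple of the vector of the disk centered at $y$ and orthogonal to $D_v$, and
\[
\ip n{X_j}=\kappa_j^1\,(w_v(y)-w_j(y)).
\]
So $y$ lies in the cell of $v$ exactly when $L_v$ lies on the same side of the line $n^\perp\cap\Pi$ as $p=\hat N$. Identify directions at the center of $D_v$ with directions at $p$ by translation along the geodesic joining them. If $y$ has direction $\alpha$, then this line has normal direction $\alpha$, and its distance $h$ from $p$ satisfies
\[
\sn h=e^{f_v}w_v/\sqrt{w_v^2-1}.
\]
In the notation of Lemma \ref{curve}, the cell is thus given by $h\ge h(\alpha)=H_v(s(\alpha))$, where $d\alpha=ds/\sn H_v$. By \eqref{H} and \eqref{cellmap}, it is the polygon $W'_v$.

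Suppose $y$ is interior to a side shared by the cells of $v$ and $j$. Then $n^\perp$ is a supporting plane through $X_v$ and $X_j$, so the segment between them is an arc $e$. The point of $W_v$ corresponding to $y$ lies on the bisector of $e$. It is determined by $\sqrt{1+\varphi^2}=w_v(y)$ and by the side of the plane spanned by $X_v,X_j,N$ on which $y$ lies. This description is symmetric in $v$ and $j$. So the power cells are glued as in Proposition \ref{cone}, which proves (a).

(b) Let $P'$ be a realization in $\Omega'$, with numbers $\kappa'^R$, and let $R<R_{\Omega'}$. If $\sup_ja_j^*\kappa_j'^R>1$, the supremum is attained at some $v$. Proposition \ref{max}(a) then gives $\theta_v(a^*)<2\pi$, which is false. So $a_j^*\kappa_j'^R\le1$ for all $j$. If $\Omega'=\C$, this fails as $R\to\infty$. If $\Omega'=\D$, letting $R\to1$ shows that $a^*$ is at most the conformal factor of $P'$. By symmetry they are equal, and $P'$ is congruent to $P$ by (a).
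\end{proof}

The same arguments show that Definition \ref{defK} extends the usual curvature.

\begin{proposition}\label{consistent}
Suppose $\Sigma$ is built from a weighted triangulation $(\TT',\ve,\eta')$ of a surface $M$. Suppose $u$ gives, by \eqref{length}, a weighted Delaunay polyhedral metric on $\TT'$ in which the circle orthogonal to the three vertex circles of each face is compact. Then $\theta_v(u)$ is the cone angle of this metric at $v$, and $W_v'$ is the dual cell of $v$.
\end{proposition}

\begin{proof}
Place a face, with vertices $y_i$, in a plane $N^\perp\subset\HH^3$, and put $X_i=e^{-f_i}y_i-N/a_i$. By \eqref{length}, these vectors span the corresponding piece of $\Sigma$. The functions $\psi=-\ip\cdot N$ on the pieces agree along the edges. The weighted Delaunay condition says that adjacent pieces meet convexly \cite{BL2}, so $\psi$ satisfies \eqref{concave}.

The triangle $\hat N\hat X_j\hat X_k$ in $\Pi$ has the same angle at $\hat N$ as the face $\{vjk\}$ has at $v$. These triangles glue to a convex polygon with a cone point at $\hat N$. Compactness of the face circles says that the lines of its sides have distance greater than $h_0$ from $\hat N$, where $\Lambda(h_0)=\lambda(a_v^2)$. The proof of Lemma \ref{curve}(b) applies to this polygon, with the cone angle in place of $2\pi$. These are the only facts used for the claim in Proposition \ref{max}, so $H_v=G$. This identifies $\theta_v$, and the computation in Theorem \ref{rigid}(a) identifies $W'_v$.
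\end{proof}

\begin{remark}\label{complete}
Given any hyperbolic polyhedral metric \eqref{length}, orthogonal projection to $N^\perp$ maps each piece of $\Sigma$ into its face and is $1$-Lipschitz. If the polyhedral metric is complete, a path of finite length in $\Sigma$ therefore meets only finitely many pieces, and converges. For a Euclidean metric, use vertical projection in the upper half-space. Its local Lipschitz constant is at most the height, which is bounded along a path of finite length.
\end{remark}

\section{Existence of realizations}\label{existence}

We obtain a realization as a limit of hyperideal polyhedra, as Luo--Wu \cite{LW} did with ideal ones. We use two known theorems.

\begin{theorem}[Rivin \cite{R}, Schlenker \cite{Sc}; see {\cite[Theorem 3]{F}} and \cite{BB}]\label{RS}
A complete hyperbolic surface of genus zero with finitely many ends, at least three, is isometric to the boundary of a hyperideal polyhedron, possibly two-dimensional. Cusps correspond to null generators and funnels to spacelike ones.
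\end{theorem}

\begin{theorem}[Alexandrov \cite{A}; see also \cite{LW}]\label{Alex}
Suppose closed convex sets $\CC_n\subset\HH^3$ converge locally in the Hausdorff sense to $\CC$, all have dimension at least two, and $o\in\partial\CC_n$ for all $n$. Then the path metrics of the boundaries converge. That is, on intrinsic balls of any fixed radius about $o$, there are correspondences between $\partial\CC_n$ and $\partial\CC$ whose distortion and displacement in $\HH^3$ tend to zero.
\end{theorem}

The next estimate is due to Luo--Wu \cite{LW}. We include the short proof for polyhedra.

\begin{lemma}\label{area}
In the upper half-space model, the boundary of a convex polyhedron has Euclidean area at most $A\rho^2$ in $\{|x|\le\rho\}$, where $A$ is an absolute constant.
\end{lemma}

\begin{proof}
In the Poincar\'e ball, map each face to the unit sphere along its outer normal rays. The images have disjoint interiors. Suppose $x\mapsto\xi$, and let $d$ be the Euclidean diameter of the horosphere at $\xi$ through $x$. Then $2|dx|/(1-|x|^2)=(2-d)|d\xi|/d$ and $|x|\ge|1-d|$. So $|dx|\le2|d\xi|$, and the total area is at most $16\pi$. A fixed M\"obius map gives the case $\rho=1$, and scaling gives the rest.
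\end{proof}

The Dirichlet integral is conformally invariant. Summing over dyadic shells, we get on the boundary of such a polyhedron
\begin{equation}\label{energy}
\int_{\{\rho_1<|x|<\rho_2\}}\big|\nabla\log|x|\big|^2\,dA\le A'\big(1+\log(\rho_2/\rho_1)\big).
\end{equation}

\begin{theorem}\label{exist}
A complete structure on the plane $M$ has a realization. Moreover, $\Phi(x)$ tends to $D_\infty$ as $x\in\Sigma$ tends to infinity in $M$.
\end{theorem}

\begin{proof}
\emph{Step 1: the limit.} Exhaust $M$ by closed topological disks $M_n$ with $\partial M_n\subset\Sigma$, containing strictly increasing sets $V_n$ of at least three vertices. The curve $\partial M_n$ is homotopic in $\Sigma$ to a simple closed geodesic $\beta_n$. It bounds a subsurface $\Sigma_n$ with vertex set $V_n$. An edge of $\TT$ that misses $\partial M_n$ also misses $\beta_n$. So the $\Sigma_n$ exhaust $\Sigma$, and $\beta_n$ tends to infinity in $M$.

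Attach funnels to all boundary curves of $\Sigma_n$. Theorem \ref{RS} gives an isometry $\Phi_n$ from the resulting surface onto the boundary of a hyperideal polyhedron $\CC_n$. Its generators are $X_v^n$ for $v\in V_n$, and $N_n$ for $\beta_n$. Normalize it so that $\Phi_n(x_0)=o$, for fixed points $x_0\in\Sigma$ and $o\in\HH^3$. All generators then have nonpositive product with $o$.

The maps $\Phi_n$ are $1$-Lipschitz into $\HH^3$. By Lemma \ref{prism}, they preserve $\tau$ in a neighborhood of $v$ that does not depend on $n$. So $X_v^n$ stays in a compact set of nonzero vectors, and the link $L_v^n$ stays in a compact subset of $\HH^3$. Pass to a subsequence such that $\Phi_n\to\Phi$ locally uniformly on $\Sigma^+$, $\CC_n\to\CC$, $X_v^n\to X_v$, $L_v^n\to L_v$, and the rays of $N_n$ converge to the ray of a vector $N$. Let $D_v$ and $D_\infty$ be the disks of $X_v$ and $N$. They are pairwise disjoint by the first part of Lemma \ref{prism}. In particular $\dim\CC\ge2$. By Theorem \ref{Alex}, $\Phi$ is an isometry from $\Sigma^+$ onto a component of $\partial\CC$. Hence $\Phi$ is proper. Let $\Omega$ be the complement of $D_\infty$.

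\emph{Step 2: $\Phi$ tends to $D_\infty$.} We use a transboundary length--area argument, in the manner of \cite{HS2,S}. Suppose $x_k\in\Sigma$ tends to infinity in $M$, and $\Phi(x_k)$ converges to a point of $\Omega$. Choose upper half-space coordinates in which this point is $0$ and $\infty\in D_\infty$. Scale them so that $\{|x|\le9\}$ misses $o$ and $D_\infty$. Then $|\Phi_n|>e^2$ on $\beta_n$ for large $n$.

Fix $J\ge1$. The constants $A_i$ below do not depend on $J$. Choose a path $\gamma\subset\Sigma$ from $x_0$ to some $x_k$ with $|\Phi(x_k)|<e^{-J}$. Let $n$ be large, and choose $x_{k'}\notin\Sigma_n$ with $|\Phi(x_{k'})|<e^{-J}$. Let $m$ be much larger than $n$, and join $x_{k'}$ to $\beta_m$ by a path $\gamma'$ in $\Sigma_m\setminus\Sigma_n$.

Truncate $\CC_m$ along the planes polar to its spacelike generators. For almost every $\rho\in(e^{-J},1)$, the hyperbolic plane $\{|x|=\rho\}$ meets the boundary of this convex set in one closed curve. The curve consists of arcs in $\Sigma_m$, whose union we call $Z_\rho$, and of segments across links $L_v^m$ with $\ve_v=1$. It meets both $\gamma$ and $\gamma'$. So a part of it runs inside $\beta_n$, from a point of $\gamma$ where $|\Phi_n|<e$ to a point of $\beta_n$.

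On $\Sigma_n$ put $\omega=\min\{2,\max\{1,\log|\Phi_n|\}\}$. Let $d_v^n$ be the oscillation of $\omega$ on the boundary geodesic of $v$. We obtain
\[
1\le\int_{Z_\rho\cap\Sigma_n}|\nabla\omega|+\sum d_v^n,
\]
where the sum is over the $v\in V_n$ with $\ve_v=1$ for which $L_v^m$ meets $\{|x|=\rho\}$. Integrate against $d\rho/\rho$. Apply the coarea formula, the Cauchy--Schwarz inequality and \eqref{energy} to the first term, and let $m\to\infty$. This gives
\begin{equation}\label{LA}
J\le A_1\sqrt J+\sum_{v\in V_n,\ \ve_v=1}J_v\,d_v^n .
\end{equation}
Here $J_v$ is the measure, for $d\rho/\rho$, of the set of $\rho\in(e^{-J},1)$ such that $L_v$ meets $\{|x|=\rho\}$. For such $\rho$, the disk $D_v$ meets the circle $\{|z|=\rho\}$.

Let $z_v$ and $r_v$ be the Euclidean center and radius of $D_v$, and let $r_v^n$ be the radius of the circle of $X_v^n$. We have $d_v^n\le\min\{1,2r_v^n\}$, and $d_v^n=0$ unless that circle meets $\{|z|\le e^2\}$. The disks are disjoint, so comparing areas gives $\sum_v(d_v^n)^2\le A_2$.

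Call $v$ \emph{small} if $r_v\le|z_v|/2$, and \emph{large} otherwise. For small $v$ we have
\[
J_v^2\le16r_v^2/|z_v|^2\le A_3\int_{D_v}|z|^{-2}\,dA,
\]
and $D_v\subset\{e^{-J}/3\le|z|\le3\}$ if $J_v>0$. So the small vertices contribute at most $A_4\sqrt J$ to \eqref{LA}.

A large disk that meets $\{|z|=\rho\}$ contains a disk of radius $\rho/3$ inside $\{|z|\le5\rho/3\}$. So at most $25$ large disks meet this circle. Thus the large vertices have $\sum J_v\le25J$, and only finitely many of them have $J_v>0$. As $n\to\infty$, their contribution to \eqref{LA} is therefore at most $\sum J_v\min\{1,2r_v\}$. Those with $r_v<1/100$ contribute at most $J/2$. Only finitely many disks with $r_v\ge1/100$ meet the unit disk. For each of them $J_v$ is bounded independently of $J$, because $L_v$ is compact. Hence
\[
J\le A_5\sqrt J+J/2+A_6,
\]
which is false for large $J$.

\emph{Step 3: the remaining generators accumulate only in $D_\infty$.} Fix a vertex $v_0$. Let $\Delta$ be an open round disk with $D_{v_0}\subset\Delta$ and $\overline\Delta\subset\Omega$, and let $B$ be the vector of its complement. By Step 2, there is $m$ with $v_0\in V_m$ such that $\ip{\Phi_n}B>0$ on $\beta_m$ for all large $n$. On the boundary of the projective polytope spanned by the generators of $\CC_n$, the set $\{\ip\cdot B<0\}$ is connected. It contains $X_{v_0}^n$ and misses $\Phi_n(\beta_m)$. So $\ip{X_v^n}B\ge0$ for all $v\in V_n\setminus V_m$ and all large $n$.

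Let $Y$ span a limit of rays of $X_v^n$, with $v,n\to\infty$. Then $\ip YB\ge0$ for every $\Delta$ as above. Suppose $Y$ is spacelike. The interior of its disk lies in $\Omega$. We then get $\ip YB<0$ by taking $\Delta$ close to $\Omega$ if $\Omega$ is a disk, or by taking a large $\Delta$ centered inside the disk of $Y$ if $\Omega=\C$. So $Y$ is null. It lies in no $\Delta$, and is therefore a point of $D_\infty$.

It follows that $P=\{D_v\}$ is locally finite in $\Omega$. It also follows that $\CC$ is cut out by the cone generated by the $X_v$, by $N$ and by some points of $D_\infty$.

\emph{Step 4: $\CC=\CC(P)$ and $\Phi$ is onto.} Let $I$ be the set of ideal points of $\CC$. A null vector in the cone has nonnegative product with some generator. So $I$ misses the connected set $\Omega\setminus\bigcup D_v$. A point outside $I$ lies in an open disk that misses $I$ and whose vector has nonpositive product with all generators. This disk is contained in no $D_v$ and not in $D_\infty$, so it meets $\Omega\setminus\bigcup D_v$. Thus the complement of $I$ is connected. The nearest point retraction maps it continuously onto $\partial\CC$. Hence $\partial\CC$ is connected, and $\Phi$ is onto.

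If $D_\infty$ is a point, then $\CC=\CC(P)$ by Step 3. Otherwise, the open half-space $\{\ip\cdot N>0\}$ meets $\CC$ and misses $\partial\CC=\Phi(\Sigma^+)$. So it lies in $\CC$, and again $\CC=\CC(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The universal cover of $M$ is a plane with a complete structure. Part (a) and the uniqueness in (b) follow from Theorems \ref{exist} and \ref{rigid}(b). Relabeling a realization by a deck transformation gives another realization. So $u^*$ is invariant and descends to $M$. By Theorem \ref{rigid}(a), $g_{u^*}$ is a complete hyperbolic metric on $M$.

For (c) we use the transience of free groups, as in \cite{LS}. If $M$ is not one of the listed surfaces, its deck group contains a free group $\langle g_1,g_2\rangle$. Suppose Theorem \ref{exist} gives $\Omega=\C$ for the universal cover. On the surface $\Sigma$ of this cover, put
\[
\chi=\min\{1,\max\{0,2-J^{-1}\log|\Phi|\}\}.
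\]
Estimate \eqref{energy} passes to the limit $\Phi$, so the Dirichlet integral of $\chi$ is $O(1/J)$. Fix a small ball $U\subset\Sigma$, and let $\bar\chi(g)$ be the mean of $\chi$ on $gU$. By Theorem \ref{exist}, $\bar\chi$ has finite support, and $\bar\chi(1)=1$ for large $J$. Apply the Poincar\'e inequality on the translates of a compact connected subsurface containing $U$, $g_1U$ and $g_2U$. These translates have bounded overlap, so
\[
\sum_{g\in\langle g_1,g_2\rangle}\ \sum_{i=1,2}|\bar\chi(g)-\bar\chi(gg_i)|^2=O(1/J).
\]
Letting $J\to\infty$ contradicts the transience of the $4$-regular tree.
\end{proof}

\section{Combinatorial Ricci flows with surgery}\label{flows}

Both flows have the form $\dot a_v=-\sigma_v(a_v)K_v$ with a smooth positive $\sigma_v$. For \eqref{CRF} it is $a\sqrt{1-\ve_va^2}$, and for \eqref{HRF} it is $1/(2a)$. By Lemma \ref{basic}(a), every solution of either flow satisfies
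\begin{equation}\label{upper}
f_v(t)\le\max\{f_v(0),\ \log(\ell_v/2\pi)\}.
\end{equation}

Exhaust $V$ by finite sets $V_n$. The \emph{$n$-th finite system} is the flow for the variables in $V_n$, with the given initial values and with $a_j=\infty$ for $j\notin V_n$. By Lemma \ref{basic}, it is locally Lipschitz and cooperative, and its solution $a^n$ satisfies \eqref{upper}. The restriction to $V_n$ of $a^{n+1}$, or of any solution $a$ of the full flow, is a subsolution of this system. The comparison theorem for cooperative systems gives
\begin{equation}\label{order}
a^{n+1}\le a^n,\qquad a\le a^n .
\end{equation}

\begin{lemma}\label{largest}
Suppose that, for each $v$ and on each bounded time interval, $a_v^n$ has a positive lower bound independent of $n$ as long as it exists. Then $a^n$ decreases to the largest solution of the flow on $[0,\infty)$.
\end{lemma}

\begin{proof}
The lower bounds and \eqref{upper} show that $a^n$ exists for all time. They also bound $\theta_v(a^n)$ on bounded time intervals. By Lemma \ref{basic}(b) and dominated convergence, the limit satisfies the integrated equation. It is the largest solution by \eqref{order}.
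\end{proof}

In the rest of this section we lift solutions to the universal cover and fix a realization there. We use repeatedly that a maximum or minimum of finitely many absolutely continuous functions has, almost everywhere, the derivative of a function attaining it.

\begin{lemma}\label{limsup}
Every solution of \eqref{CRF} or \eqref{HRF} on $[0,\infty)$ satisfies $\limsup_{t\to\infty}a_v(t)\le a_v^*$ in the hyperbolic case, and $a_v(t)\to0$ in the parabolic case.
\end{lemma}

\begin{proof}
Fix $R<R_\Omega$. Let $\mu(t)$ be the maximum of $a_j(t)\kappa_j^R$ over the finite set where $\kappa_j^R>0$. Suppose $\mu(t)\ge1+\epsilon$, and the maximum is attained at $j$. Then $a_j\ge1/\kappa_j^R$, so by \eqref{upper} $a_j$ lies in a fixed compact part of its range. By Proposition \ref{max}(a), $K_j$ has a positive lower bound independent of $t$. So $\mu$ decreases at a definite rate while $\mu\ge1+\epsilon$. Thus $\limsup\mu\le1$. Let $R\to R_\Omega$.
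\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Existence.} Since $K_v\le2\pi$, every solution of \eqref{CRF} or of a finite system satisfies
\begin{equation}\label{lower}
u_v(t)\ge u_v(0)-2\pi t.
\end{equation}
Lemma \ref{largest} gives a solution for all time. By \eqref{lower}, each $u(t)$ is admissible, so it defines a cone metric by Proposition \ref{cone}.

\emph{Uniqueness.} Let $u$ and $u'$ be solutions on $[0,t_0]$ with the same initial value. By \eqref{lower}, both are bounded below. So the constant $k$ of Lemma \ref{basic}(c) can be taken independent of $v$ and $t$. There is also a constant $A$ with
\[
\int_0^{t_0}\theta_v(u')\,dt\le A\qquad\text{for all }v.
\]
For $\ve_v=0$ this follows from $\theta_v\le2\pi e^{-u'_v}$. For $\ve_v=1$ the integral equals $u_v'(t_0)-u_v(0)+2\pi t_0$, and $u'_v<0$.

Let $w=u'-u$, and let $b$ be the supremum of $w$ over $V\times[0,t_0]$. Then $0\le b\le A$. When $w_v\ge0$, Lemma \ref{basic}(c) gives
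\[
\dot w_v=\theta_v(u')-\theta_v(u)\le k\,\theta_v(u')\,(b-w_v).
\]
Integrating from the last zero of $w_v$, we get $w_v\le b(1-e^{-kA})$ for all $v$ and $t$. So $b=0$. By symmetry, $u=u'$.

\emph{Convergence.} By Lemma \ref{limsup}, it remains to prove $\liminf a_v(t)\ge a_v^*$ in the hyperbolic case. For $R>1$ put $\mu_R(t)=\min_ja_j(t)\kappa_j^R$. We have $\kappa_j^1\ge1$, so $\kappa_j^R\to\infty$ as $j\to\infty$. By \eqref{lower} and \eqref{upper}, only finitely many $j$ matter on a bounded time interval. By Proposition \ref{max}(b), $\mu_R$ is nondecreasing while it is less than $1$. So $\mu_R(t)\ge c:=\min\{1,\inf_j a_j(0)\}$. Letting $R\to1$ gives $a(t)\ge c\,a^*$ for all $t$.

Now fix $R>1$. If $\mu_R(t)\le1-\epsilon$, the minimum is attained at a vertex $j$ with $c\,\kappa_j^R<\kappa_j^1$. These vertices form a finite set independent of $t$. At $j$ we have $c\,a_j^*\le a_j\le a_j^*$, and Proposition \ref{max}(b) gives a negative upper bound for $K_j$ independent of $t$. Hence $\liminf\mu_R\ge1$. Letting $R\to1$ completes the proof.
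\end{proof}

\begin{remark}\label{stationary}
Let $M$ be the universal cover of a closed surface of genus at least two. Then no point of $D_\infty$ gives an extreme point of a link. So the proof of Proposition \ref{max}(a) also works for $R>1$, and $1/\kappa^R$ has zero curvature. It is a stationary solution different from $a^*$. Thus convergence of all solutions of \eqref{CRF} requires a condition on $u(0)$, and solutions of \eqref{HRF} are not unique in general.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main3}]
For the $n$-th finite system, put $\mu(t)=\min_{j\in V_n}a_j^n/a_j^*$. Suppose $\mu\le1$, and the minimum is attained at $v$. Proposition \ref{max}(b), with $R=1$ and $\delta=(\mu^2-1)(a_v^*)^2$, gives $-K_v\ge-\pi\delta$. Hence
\[
\frac{d}{dt}\mu^2\ge\pi(1-\mu^2)\quad\text{while }\mu\le1,\qquad\text{so}\qquad\mu^2\ge1-e^{-\pi t}.
\]
Also $(a_v^n)^2\ge a_v(0)^2-2\pi t$. These two bounds verify the hypothesis of Lemma \ref{largest}, and the first passes to the limit. Since $u^*$ is admissible, so is $u(t)$ for $t>0$. This proves (a). Part (b) follows from (a) and Lemma \ref{limsup}.

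For (c), fix $R<1$ close to $1$, and put $y(t)=\big(\max_ja_j(t)\kappa_j^R\big)^2-1$. Since $\kappa^R\le\kappa^1$, we have $y(0)\le\mu_0^2$. By \eqref{upper} and $a^*\le1$, we have $a(t)\le\mu_0$. Suppose $y>0$, and the maximum is attained at $v$. Then $\delta=y/(\kappa_v^R)^2\le\mu_0^2y$, and Proposition \ref{max}(a) gives $K_v\ge\pi\delta/(1+\delta)$. Therefore
\[
\dot y\le-\frac{\pi y}{1+\mu_0^2y},\qquad\text{that is,}\qquad\frac{d}{dt}(\log y+\mu_0^2y)\le-\pi .
\]
So $y\le\mu_0^2e^{\mu_0^4}e^{-\pi t}$. Let $R\to1$ and combine this with (a).
\end{proof}

\section{Open problems}\label{open}

\subsection{Structures of parabolic type}
Our maximum principle needs a disk in the complement of $\Omega$ to give lower bounds. For this reason we have not shown that a realization in $\C$ is unique, or that it descends to an annulus or a M\"obius band. For $\ve\equiv0$, uniqueness is the discrete Liouville theorem of \cite{LLR}.

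\begin{conjecture}
A complete structure of parabolic type has a unique realization up to similarity. Along the solution in Theorem \ref{main2}, the differences $f_i(t)-f_j(t)$ converge to those of its Euclidean conformal factor.
\end{conjecture}

\subsection{Other structures and other flows}
Condition \eqref{disjoint} excludes tangent and overlapping circles. It would be interesting to allow them together with disjoint ones, so that Theorem \ref{main1} and the theorems of \cite{HS1,H} become one statement. The combinatorial Calabi flow has no comparison principle, and on noncompact surfaces we know only of short time results for it \cite{BX2}. Definition \ref{defK} makes it possible to ask for its long time behavior with surgery.

\end{document}
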